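\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ph}{\varphi_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\du}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title[The Fredholm alternative with arbitrary weights and sources]{The Fredholm alternative for the $p$-Laplacian in exterior domains with arbitrary admissible weights and sources}
\author{Claude}
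\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 35J20, 35P30, 35B34}
\keywords{$p$-Laplacian; resonance; Fredholm alternative; exterior domain; Picone identity; multiplicity}

\begin{abstract}
We study the $p$-Laplacian at its first eigenvalue in the exterior of a ball, for all $p\ne2$, all $N\ge2$ and all admissible weights. Every source orthogonal to the first eigenfunction gives a solvable problem. We determine exactly which of these sources stay solvable under all small perturbations; if the weight is nonzero almost everywhere, all but zero do. The set of solvable sources is closed, and each of its nonorthogonal interior points has at least two solutions. For $p>2$, a generic orthogonal source has infinitely many solutions. The proofs apply in any domain where the weighted embedding is compact.
\end{abstract}
\maketitle

\section{Introduction}

At the first eigenvalue, the Fredholm alternative for the $p$-Laplacian differs markedly from its linear model. We consider the resonant problem
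\begin{equation}\label{P}
\begin{cases}
-\Delta_pu=\lambda_1K(x)|u|^{p-2}u+h&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $1<p<\infty$, $p\neq2$, and $(\lambda_1,\ph)$ is the first eigenpair for the weight $K$. The source $h$ is any element of the dual of $\mathcal D_0^{1,p}(\Omega)$. The case of main interest is $\Omega=B_1^c$, the complement of the closed unit ball of $\R^N$.

For bounded smooth domains and $K\equiv1$, the theory was developed in \cite{DDM,DH,Dr,FT,T1,T2,DGTU}. For a bounded source $h^*\ne0$ orthogonal to $\ph$, and under assumptions related to the linearization at $\ph$, Tak\'a\v c \cite{T1,T2} proved that the solution set is nonempty and bounded. He also showed that the problem with source $h^*+\zeta\ph$ is solvable exactly for $\zeta$ in a compact interval around $0$, with two solutions for small $\zeta\ne0$. Bobkov and Kolonitskii \cite{BK} later removed an extra assumption on the domain when $p>2$, and Bobkov \cite{Bo} has extended the variational picture to subhomogeneous perturbations. The entire space with a radial weight was treated by Alziary, Fleckinger and Tak\'a\v c \cite{AFT}.

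The closest work to ours is that of Dr\'abek, Ho and Sarkar \cite[Theorems 5.2 and 5.3]{DHS} on $B_1^c$. Given $h^*$ with $\du{h^*}{\ph}=0$, they obtain a solution for all $h$ near $h^*$, and a second one if $\du h\ph\ne0$, in two situations. If $1<p<2$, they take $K$ bounded on bounded sets, and $h^*$ must be nonzero on some test function that is constant near $\{\nabla\ph=0\}$. This excludes some nonzero $h^*$ even for positive radial weights \cite[Proposition 4.2]{DHS}. If $2<p<N$, they take $K$ radial, positive and bounded, with further decay and nondegeneracy conditions, and $h^*\ne0$ must be continuous in the norm of the linearized problem. Exponents $p>2$ with $p\ge N$ are not covered.

Our aim is to remove these restrictions and find the exact condition on $h^*$. Let $\cR$ be the set of sources for which \eqref{P} is solvable. For every $p\ne2$ and every admissible weight, possibly nonradial, unbounded and sign-changing, we prove the following.
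\begin{itemize}
\item Every $h^*$ with $\du{h^*}\ph=0$ belongs to $\cR$.
\item Such an $h^*$ is interior to $\cR$ if and only if it lies outside an explicit set $\cE$. If $K\ne0$ a.e., then $\cE=\{0\}$. For some continuous weights $\cE$ is larger.
\item The set $\cR$ is closed, and there are two solutions at \emph{every} interior point $h$ with $\du h\ph\ne0$, however far it is from the orthogonal sources.
\item If $p>2$, a generic orthogonal source has an unbounded sequence of solutions. This contrasts with the a priori bounds for bounded sources quoted above.
\end{itemize}
To our knowledge, these statements are new for general sources in bounded domains as well. We never linearize at $\ph$, and we use no regularity theory. The main tools are the Picone identity \cite{AH,PTT}, the Cerami condition and weak comparison.

Section~\ref{S2} sets up the framework and defines $\cE$. Sections~\ref{S3} and~\ref{S4} describe the energy for $p>2$ and for $1<p<2$, respectively. The main results, Theorems~\ref{main}, \ref{lines} and~\ref{infinite}, are stated and proved in Section~\ref{S5}. Two longer auxiliary proofs are given in the appendices.

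\section{Abstract framework and preliminary results}\label{S2}

\subsection{The solution space}
Let $\Omega\subset\R^N$ be open and connected. Let $X=\mathcal D_0^{1,p}(\Omega)$ be the completion of $C_c^1(\Omega)$ in the norm $\|u\|=\|\nabla u\|_p$. Our only standing assumption is the following.
\begin{itemize}
\item[(C)] $X\hookrightarrow W^{1,p}_{\rm loc}(\Omega)$, $K$ is measurable, $K^+\not\equiv0$, and $|K|\le w$ for some a.e.\ positive $w\in L^1_{\rm loc}(\Omega)$ such that $X\hookrightarrow L^p(\Omega;w)$ is compact.
\end{itemize}
A weight $K$ on $B_1^c$, $N\ge2$, is \emph{admissible} if $K^+\not\equiv0$ and $|K(x)|\le w(|x|)$, where $w>0$ belongs to $L^1((1,\infty);r^{p-1})$ if $p\ne N$ and to $L^1((1,\infty);(r\log r)^{N-1})$ if $p=N$. Every admissible weight satisfies (C), by \cite{ADS}; see also \cite[Lemma 2.2]{DHS}. So does any $K\in L^\infty(\Omega)$ with $K^+\not\equiv0$ on any bounded domain.

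The space $X$ is uniformly convex. Lipschitz functions vanishing at the origin act on tuples of its elements. A bounded sequence in $X$ that converges a.e.\ converges weakly to the same limit. For $g\in X^*$, we write $g\ge0$ if $\du gu\ge0$ whenever $u\ge0$. Integrals are taken over $\Omega$ with respect to Lebesgue measure unless otherwise indicated, and $p'=p/(p-1)$.

For scalars or vectors $a,d$, put $\Phi(a)=|a|^{p-2}a$ and
\[
P(a,d)=\tfrac1p\big(|a+d|^p-|a|^p\big)-\Phi(a)\cdot d,\qquad Q(a,d)=\big(\Phi(a+d)-\Phi(a)\big)\cdot d.
\]
It is classical that, with constants depending only on $p$,
\begin{equation}\label{PQ}
P(a,d)\asymp Q(a,d)\asymp(|a|+|d|)^{p-2}|d|^2 .
\end{equation}
Distinguishing whether or not $|d|^p\le\delta|a|^p$, we deduce
\begin{equation}\label{delta}
|d|^p\le\delta|a|^p+C\delta^{-1}\min\{P(a,d),Q(a,d)\},\qquad0<\delta\le1.
\end{equation}

\subsection{Properties of the first eigenpair}
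By (C), the number $\lambda_1=\inf\{\|u\|^p:\int K|u|^p=1\}$ is positive and is attained at some $\ph\ge0$. Define
\[
E(u)=\frac1p\int|\nabla u|^p-\frac{\lambda_1}p\int K|u|^p,\qquad A=E',\qquad J_h(u)=E(u)-\du hu .
\]
Then $E\ge0$ is of class $C^1$ and weakly sequentially lower semicontinuous, and $A(\ph)=0$. The operator $A$ is odd and $(p-1)$-homogeneous. A \emph{solution} of \eqref{P} is a function $u\in X$ with $A(u)=h$, so $\cR=A(X)$. We have
\begin{equation}\label{expand}
E(u+v)=E(u)+\du{A(u)}v+\int P(\nabla u,\nabla v)-\lambda_1\int KP(u,v).
\end{equation}
We also use the notation
\[
\ell(u)=\int K\ph^{p-1}u,\qquad u^\perp=u-\ell(u)\ph,\qquad X^\perp=\ker\ell,
\]
\[
\cH=\{h\in X^*:\du h\ph=0\},\qquad b=\frac{\nabla\ph}{\ph},\qquad Du=\nabla u-ub.
\]
The next lemma is familiar for regular weights \cite{AH,PTT}. We include a proof that uses only (C).

\begin{lemma}\label{picone}
\begin{itemize}
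\item[(i)] We have $\ph>0$ a.e. For all $u\in X$,
\begin{equation}\label{gs}
\|ub\|_p\le C\|u\|,\qquad E(u)=\int P(ub,Du).
\end{equation}
\item[(ii)] The conditions $E(u)=0$, $Du=0$ and $u\in\R\ph$ are equivalent.
\item[(iii)] If $g\ge0$ and $g\ne0$, then $\du g\ph>0$ and $g\notin\cR$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in X\setminus\{0\}$ satisfy $y\ge0$ and $A(y)\ge0$. For bounded $\psi\in X$ and $0<\eps\le1$, put $a_\eps=\psi\nabla y/(y+\eps)$. A direct computation gives
\begin{equation}\label{pic}
\Big\langle A(y),\frac{|\psi|^p}{(y+\eps)^{p-1}}\Big\rangle+p\int P(a_\eps,\nabla\psi-a_\eps)=\|\psi\|^p-\lambda_1\int K\Big(\frac y{y+\eps}\Big)^{p-1}|\psi|^p.
\end{equation}
Young's inequality gives $|a|^p\le C(|a+d|^p+P(a,d))$, so $\|a_\eps\|_p\le C\|\psi\|$. Thus $\nabla\log(1+y/\eps)$ is bounded in $L^p_{\rm loc}$ as $\eps\to0$. If $\{y=0\}$ had positive measure, some ball compactly contained in $\Omega$ would meet both $\{y=0\}$ and $\{y>0\}$ in positive measure. Poincar\'e's inequality would then bound $\log(1+y/\eps)$ in $L^p$ of this ball, which is impossible. Hence $y>0$ a.e.

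(i) Take $y=\ph$ and let $\eps\to0$. Monotone and dominated convergence give \eqref{gs} for bounded $u$. The general case follows by density.

(ii) By \eqref{gs}, $E(u)=0$ if and only if $Du=0$. In this case $E(u^+)=E(u^-)=0$, so $A(u^\pm)=0$, and each of $u^\pm$ is zero or positive a.e. Thus every nonzero element of the linear space $\ker D$ has a strict sign. Choosing $t$ with $\int w\ph^{p-1}(u-t\ph)=0$, we get $u=t\ph$.

(iii) Let $0\le y\in X$ and $\eta=\min\{\ph,1\}^p(y+1)^{1-p}$. We claim that $\du g\eta>0$. Suppose not. For $0\le u\in C_c^1(\Omega)$, the functions
\[
u_n=u\min\{n\ph,1\}^p(1-y/n)^+
\]
satisfy $0\le u_n\le C_n\eta$, so $\du g{u_n}=0$. They converge to $u$ a.e.\ and are bounded in $X$, because $ub\in L^p$. Hence $\du gu=0$ for all such $u$, and $g=0$. This proves the claim. Since $\eta\le\ph$, we have $\du g\ph>0$.

Now suppose that $A(y)=g$ for some $y\in X$. Testing with $y^-$ gives $E(y^-)\le0$, so $y^-=c\ph$. If $c>0$, then $y=-c\ph$ and $g=0$. Hence $y\ge0$, and so $y>0$ a.e. Taking $\psi=\min\{\ph,k\}$, $k\ge1$, in \eqref{pic} and letting $\eps\to0$, we get $\du g\eta\le pE(\min\{\ph,k\})$. The right-hand side tends to $0$ as $k\to\infty$, contradicting the claim.
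\end{proof}

\begin{lemma}\label{comp}
\begin{itemize}
\item[(i)] If $(u_n)$ is bounded and $A(u_n)$ converges in $X^*$, then $(u_n)$ has a convergent subsequence.
\item[(ii)] If $\|u_n\|\to\infty$ and $E(u_n)=o(\|u_n\|^p)$, then a subsequence of $u_n/\|u_n\|$ converges in $X$ to $\pm\ph/\|\ph\|$.
\item[(iii)] We have $\|u^\perp\|\le C\|Du\|_p$ for all $u\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Along a subsequence, $u_n\rightharpoonup u$, and (C) gives $\int\Phi(\nabla u_n)\cdot\nabla(u_n-u)\to0$. By convexity, $\limsup\|u_n\|\le\|u\|$. Uniform convexity gives $u_n\to u$.

(ii) A weak limit $v$ of $u_n/\|u_n\|$ satisfies $E(v)=0$ and $\lambda_1\int K|v|^p=1$. Hence $v\in\R\ph$ and $\|v\|=1$, so the convergence is strong.

(iii) Since $Du=Du^\perp$, failure would give $v_n\in X^\perp$ with $\|v_n\|=1$ and $Dv_n\to0$ in $L^p$. Every weak limit lies in $X^\perp\cap\ker D=\{0\}$, so $pE(v_n)\to1$. But \eqref{gs} and \eqref{PQ} give
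\[
E(v_n)\le C\big(\|v_nb\|_p+\|Dv_n\|_p\big)^{p-1}\|Dv_n\|_p\to0.\qedhere
\]
\end{proof}

As in \cite{AFT,DHS}, we introduce the reduced energy
\[
j(\tau;h)=\inf\{J_h(u):\ell(u)=\tau\},\qquad(\tau,h)\in\R\times X^*.
\]

\begin{lemma}\label{red}
This infimum is attained, and the minimizers are bounded when $(\tau,h)$ ranges over a bounded set. The function $j$ is continuous. If $j(\cdot;h)$ has a local minimum at $\tau$, then every corresponding minimizer is a local minimizer of $J_h$ on $X$.
\end{lemma}

\begin{proof}
Suppose that $\ell(u_n)$ and $h_n$ are bounded and that $J_{h_n}(u_n)$ is bounded above. Then $(u_n)$ is bounded, since otherwise Lemma~\ref{comp}(ii) would contradict $\ell(u_n)/\|u_n\|\to0$. As $j(\tau;h)\le-\tau\du h\ph$, weak compactness gives attainment, boundedness of the minimizers and lower semicontinuity of $j$. Upper semicontinuity holds because $j$ is the infimum over $v\in X^\perp$ of the continuous functions $J_h(\tau\ph+v)$. The last assertion follows from $J_h(u)\ge j(\ell(u);h)$.
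\end{proof}

\subsection{The critical set and the exceptional sources}
Let $Z=\{\nabla\ph=0\}$, defined up to a null set. Since $b=0$ on $Z$, \eqref{gs} gives $E=E_Z+E_0$, where
\begin{equation}\label{split}
\begin{gathered}
E_Z(u)=\frac1p\int_Z|\nabla u|^p,\\
E_0(u)=\frac1p\int_{\Omega\setminus Z}|\nabla u|^p-\frac{\lambda_1}p\int K|u|^p=\int_{\Omega\setminus Z}P(ub,Du)\ge0.
\end{gathered}
\end{equation}

\begin{definition}
Let $V=\{v\in X:Dv=0\text{ a.e.\ in }\Omega\setminus Z\}$. The elements of $\cE=A(V)$ are called \emph{exceptional sources}.
\end{definition}

The set $V$ is a closed subspace containing $\ph$, and it is the zero set of $E_0$. Therefore $E_0'$ vanishes on $V$, and
\begin{equation}\label{exc}
\du{A(v+\tau\ph)}\psi=\int_Z\Phi(\nabla v)\cdot\nabla\psi\qquad(v\in V,\ \tau\in\R,\ \psi\in X).
\end{equation}
In particular, $0\in\cE\subset\cH$, and every exceptional source has a whole line of solutions.

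The following lemma is due to Lou \cite{Lou} when $f$ has higher integrability. The $L^1$ version needed for admissible weights is proved in Appendix~\ref{AppA}.

\begin{lemma}\label{local}
If $u\in W^{1,p}_{\rm loc}(\Omega)$ and $-\Delta_pu=f\in L^1_{\rm loc}(\Omega)$, then $f=0$ a.e.\ on $\{\nabla u=0\}$.
\end{lemma}

Since $K\ph^{p-1}\in L^1_{\rm loc}(\Omega)$, it follows that $K=0$ a.e.\ on $Z$. Hence
\begin{equation}\label{Ezero}
K\ne0\text{ a.e.}\quad\Longrightarrow\quad|Z|=0\quad\Longrightarrow\quad\cE=\{0\}.
\end{equation}

\begin{example}\label{ex}
If $Z$ contains an open set $G\ne\emptyset$, then $C_c^1(G)\subset V$ and $\cE\ne\{0\}$. This occurs in $B_1^c$ for every $p$.

If $p\ge N$, take any radial admissible $K$ with bounded support. By simplicity $\ph$ is radial, and $r^{N-1}\Phi(\ph')$ is constant for large $r$. The constant is zero because $\nabla\ph\in L^p$.

If $p<N$, take smooth monotone functions $q_1,q_2$ such that $q_1=1$ on $[1,2]$, $q_1=0$ on $[3,\infty)$, $q_2=0$ on $[1,4]$ and $q_2=1$ on $[5,\infty)$. Put $q=q_1-aq_2$ and $\varphi(r)=\int_1^r\Phi^{-1}(q(s)s^{1-N})\,ds$, where $a>0$ is chosen so that $\varphi(\infty)=0$. Then $\varphi\in X$ is positive and solves $-\Delta_p\varphi=K\varphi^{p-1}$, with $K=-q'r^{1-N}\varphi^{1-p}\ge0$ continuous and compactly supported. By Picone's identity, $\varphi$ is a first eigenfunction. It is constant for $3\le r\le4$.
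\end{example}

\section{An improved Poincar\'e inequality and minimizers when $p>2$}\label{S3}

For $p>2$, \eqref{PQ} gives $P(a,d)\ge c|d|^p$. By \eqref{gs} and Lemma~\ref{comp}(iii),
\begin{equation}\label{poinc}
E(u)\ge c\|u^\perp\|^p\qquad\text{for all }u\in X.
\end{equation}
Stronger inequalities hold under more restrictive assumptions \cite{FT,AFT,DHS,BK}. The passage from $Du$ to $\nabla u^\perp$ is also the idea of Yessirkegenov and Zhangirbayev \cite{YZ}, who treat convex and $C^2$ bounded domains. Inequality \eqref{poinc} suffices for us because the limit of the reduced energy can be computed.

\begin{proposition}\label{deg}
Let $p>2$ and $h\in\cH$. Then $m(h):=\inf_VJ_h$ is attained at some $v_h\in V\cap X^\perp$, and
\[
j(\tau;h)\le m(h)\quad(\tau\in\R),\qquad\lim_{|\tau|\to\infty}j(\tau;h)=m(h).
\]
If $h\notin\cE$, there are $\tau_1<\tau_0<\tau_2$ with $j(\tau_0;h)<\min\{j(\tau_1;h),j(\tau_2;h)\}$.
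\end{proposition}

\begin{proof}
On $V$ we have $J_h=E_Z-h$, which is invariant under adding multiples of $\ph$. By \eqref{poinc}, it is coercive on $V\cap X^\perp$. Thus $v_h$ exists, and $j(\tau;h)\le J_h(\tau\ph+v_h)=m(h)\le0$.

Let $|\tau_n|\to\infty$, and let $u_n=\tau_n\ph+v_n$, $v_n\in X^\perp$, attain $j(\tau_n;h)$. Since $c\|v_n\|^p\le E(u_n)\le\du h{v_n}$, both $v_n$ and $E(u_n)$ are bounded. Along a subsequence, $v_n\to v$ weakly in $X$ and a.e. Then $|u_nb|\to\infty$ a.e.\ in $\Omega\setminus Z$, while \eqref{gs} and \eqref{PQ} give
\[
\int|u_nb|^{p-2}|Dv_n|^2\le C.
\]
By Egorov's theorem, up to a null set $\Omega\setminus Z$ is a countable union of bounded sets on each of which $Dv_n\to0$ in $L^2$. Since $Dv_n\rightharpoonup Dv$ in $L^p$, we get $v\in V$. Therefore
\[
\liminf j(\tau_n;h)\ge\liminf\big(E_Z(v_n)-\du h{v_n}\big)\ge E_Z(v)-\du hv\ge m(h).
\]
This proves the limit. If $j(\cdot;h)\equiv m(h)$, then $v_h$ minimizes $J_h$ on $X$, so $h=A(v_h)\in\cE$. Otherwise choose $\tau_0$ with $j(\tau_0;h)<m(h)$, and take $-\tau_1$ and $\tau_2$ large.
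\end{proof}

\section{A saddle point geometry and the Cerami condition when $1<p<2$}\label{S4}

The saddle point geometry of the singular case goes back to Dr\'abek and Holubov\'a \cite{DH}. We show that it holds for every nonexceptional source. For $1<p<2$ and $h\in\cH$, put
\[
m(h)=\inf_{u\in X}\big(E_Z(u)-\du hu\big)\in[-\infty,0].
\]

\begin{proposition}\label{sing}
Let $1<p<2$ and $h\in\cH$. Then
\[
j(\tau;h)\ge m(h)\quad(\tau\in\R),\qquad\lim_{|\tau|\to\infty}j(\tau;h)=m(h).
\]
If $h\notin\cE$, there are $\tau_1<\tau_0<\tau_2$ with $j(\tau_0;h)>\max\{j(\tau_1;h),j(\tau_2;h)\}$.
\end{proposition}

\begin{proof}
The lower bound follows from $E_0\ge0$. By \eqref{PQ}, $P(a,d)\le C|d|^p$, and $P(a,d)\to0$ as $|a|\to\infty$ for fixed $d$. For $v\in X^\perp$, \eqref{expand} and dominated convergence therefore give
\[
E(\tau\ph+v)=\int P(\tau\nabla\ph,\nabla v)-\lambda_1\int KP(\tau\ph,v)\longrightarrow E_Z(v)\qquad(|\tau|\to\infty).
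\]
Since $E_Z-h$ is invariant under adding multiples of $\ph$, this proves the limit.

Suppose that $j(\cdot;h)\equiv m(h)$, and let $u$ attain $j(0;h)$. Then $u$ minimizes $J_h$ on $X$, and $m(h)=J_h(u)\ge E_0(u)+m(h)$. Hence $u\in V$ and $h=A(u)\in\cE$. Otherwise choose $\tau_0$ with $j(\tau_0;h)>m(h)$, and take $-\tau_1$ and $\tau_2$ large.
\end{proof}

A \emph{Cerami sequence} at level $c$ is a sequence with $J_h(u_n)\to c$ and $(1+\|u_n\|)\|J_h'(u_n)\|_{X^*}\to0$.

\begin{proposition}\label{cerami}
Let $1<p<2$, $h\in\cH$ and $c>m(h)$. Every Cerami sequence at level $c$ has a convergent subsequence.
\end{proposition}

\begin{proof}
By Lemma~\ref{comp}(i), it suffices to exclude $\|u_n\|\to\infty$. We have $pE(u_n)-\du h{u_n}\to0$, and hence $(p-1)E(u_n)\to-c$. By Lemma~\ref{comp}(ii), along a subsequence $|u_n|\to\infty$ a.e.\ in $\Omega$ and $|\nabla u_n|\to\infty$ a.e.\ in $\Omega\setminus Z$.

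Fix $\psi\in X$ and put $t=1/(p-1)$. Expanding $E_0$ as in \eqref{expand} and using dominated convergence as above, we obtain
\[
0\le E_0(u_n-t\psi)=E_0(u_n)-t\du{E_0'(u_n)}\psi+o(1).
\]
Thus $\du{E_0'(u_n)}\psi\le(p-1)E_0(u_n)+o(1)$. Young's inequality gives
\[
\du{E_Z'(u_n)}\psi\le(p-1)E_Z(u_n)+E_Z(\psi).
\]
Adding these inequalities and using $A(u_n)\to h$, we find $\du h\psi\le-c+E_Z(\psi)$. As $\psi$ is arbitrary, $c\le m(h)$, a contradiction.
\end{proof}

\section{Existence and multiplicity results}\label{S5}

\subsection{Statements of the results}
In the three theorems below, $1<p<\infty$, $p\ne2$, and (C) holds. In particular, they apply to $\Omega=B_1^c$ for every $N\ge2$ and every admissible weight.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] Problem \eqref{P} has a solution for every $h\in X^*$ with $\du h\ph=0$.
\item[(ii)] Let $\du{h^*}\ph=0$. Problem \eqref{P} is solvable for all $h$ in some neighbourhood of $h^*$ in $X^*$ if and only if $h^*\notin\cE$. If $K\ne0$ a.e., this condition is simply $h^*\ne0$.
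\item[(iii)] The set $\cR$ is closed in $X^*$. If $\du h\ph\ne0$, the set of solutions of \eqref{P} is compact, and it has at least two elements whenever $h$ is an interior point of $\cR$.
\end{itemize}
\end{theorem}

By \eqref{exc}, an exceptional source vanishes on all test functions that are constant near $Z$. Hence, in view of \eqref{Ezero}, Theorem~\ref{main} contains both Theorem 5.2 and Theorem 5.3(ii) of \cite{DHS}. By Example~\ref{ex}, the condition $h^*\notin\cE$ cannot in general be replaced by $h^*\ne0$.

The next result is an alternative of Ambrosetti--Prodi type along lines. Let $X_+^*=\{g\in X^*:g\ge0,\ g\ne0\}$. This is an open subset of a closed cone, hence a Baire space.

\begin{theorem}\label{lines}
Let $h^*\in\cH$.
\begin{itemize}
\item[(i)] For every $g\in X_+^*$ there are finite numbers $\zeta_-\le0\le\zeta_+$ such that \eqref{P} with $h=h^*+\zeta g$ is solvable if and only if $\zeta\in[\zeta_-,\zeta_+]$. If $h^*\notin\cE$, then $\zeta_-<0<\zeta_+$.
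\item[(ii)] For all $g$ in a residual subset of $X_+^*$, there are at least two solutions for every $\zeta\in(\zeta_-,\zeta_+)\setminus\{0\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{infinite}
Let $p>2$. For all $h$ in a residual subset of $\cH$, problem \eqref{P} has a sequence of solutions $u_n$, all local minimizers of $J_h$, with $\|u_n\|\to\infty$.
\end{theorem}

We do not know whether Theorem~\ref{lines}(ii) holds for every a.e.\ positive direction $g$. Remark~\ref{morrey} gives an explicit direction when $p>N$.

\subsection{Auxiliary lemmas}
We use the mountain pass theorem in the following form \cite[Chapter IV]{Ek}. Let $c$ be the infimum of $\max_\gamma J_h$ over all paths $\gamma$ joining $u_1$ to $u_2$. If $c>\max\{J_h(u_1),J_h(u_2)\}$, then there is a Cerami sequence at level $c$.

The first lemma strengthens the Palais--Smale condition of \cite{DHS}, since no bound on the energy is assumed. It is proved in Appendix~\ref{AppB}.

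\begin{lemma}\label{proper}
If $A(u_n)\to h$ in $X^*$ and $\du h\ph\ne0$, then $(u_n)$ has a convergent subsequence.
\end{lemma}

Next we recast the equation as a monotone fixed point problem, following the classical scheme in \cite{Am}. Put
\[
Lu=-\Delta_pu+\lambda_1K^-\Phi(u)=A(u)+\lambda_1K^+\Phi(u).
\]
The operator $L:X\to X^*$ is the derivative of a strictly convex, coercive functional, and it is bijective. Testing with $(u-v)^+$ shows that
\begin{equation}\label{wcp}
Lu\le Lv\quad\Longrightarrow\quad u\le v.
\end{equation}
For fixed $h$, define $Tu=L^{-1}(\lambda_1K^+\Phi(u)+h)$. Then $T$ preserves order, its fixed points are the solutions of \eqref{P}, and $A(u)\ge h$ implies $Tu\le u$. Moreover,
\begin{equation}\label{descent}
J_h(Tu)\le J_h(u),\quad\text{with equality only if }Tu=u.
\end{equation}
To see this, replace the concave term $-\frac{\lambda_1}p\int K^+|\cdot|^p$ in $J_h$ by its tangent at $u$. The resulting functional lies above $J_h$, agrees with it at $u$, and has $Tu$ as its unique minimizer.

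\begin{lemma}\label{order}
Let $\du h\ph>0$.
\begin{itemize}
\item[(i)] If $T\bar u\le\bar u$, then $J_h$ attains its minimum on $\{u\in X:u\le\bar u\}$, and every minimizer solves \eqref{P}. In particular, $h\le h_1\in\cR$ implies $h\in\cR$.
\item[(ii)] If $h\in\cR$, there is $\underline u\in X$ such that $A(u)\ge h$ implies $u\ge\underline u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $u_n\le\bar u$, $\|u_n\|\to\infty$, and $J_h(u_n)$ is bounded above. By Lemma~\ref{comp}(ii), a subsequence of $u_n/\|u_n\|$ tends to $\pm\ph/\|\ph\|$. The constraint forces the minus sign. But then $J_h(u_n)\ge-\du h{u_n}\to+\infty$. Thus $J_h$ is coercive on the closed convex set $\{u\le\bar u\}$ and has a minimizer $u_0$ there. Since $Tu_0\le T\bar u\le\bar u$, \eqref{descent} gives $Tu_0=u_0$.

(ii) The solution set is compact by Lemma~\ref{proper}. Let $\underline u$ minimize $\int w\ph^{p-1}u$ on it. If $A(u)\ge h$, then $\bar u=\min\{u,\underline u\}$ satisfies $T\bar u\le\bar u$. By (i), there is a solution $u_0\le\bar u\le\underline u$. The choice of $\underline u$ forces $u_0=\underline u$, so $\underline u\le u$.
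\end{proof}

The following lemma takes the place of the strong comparison principle.

\begin{lemma}\label{two}
Let $\du h\ph>0$. Assume that $h+f\in\cR$ for all $f\ge0$ of sufficiently small norm, including $f=0$. Then \eqref{P} has at least two solutions.
\end{lemma}

\begin{proof}
Suppose that $u_0$ is the only solution. For $u$ in a small closed ball $\mathcal B$ centred at $u_0$, the functional
\begin{equation}\label{fu}
f=\lambda_1K^+\big(\Phi(u)-\Phi(u_0)\big)^+\ge0
\end{equation}
is small in $X^*$. Hence there is $\bar u$ with $A(\bar u)=h+f$. By Lemma~\ref{order}(i) and uniqueness, $u_0\le\bar u$, and $u_0$ minimizes $J_h$ among all functions below $\bar u$. Moreover,
\[
L\bar u=\lambda_1K^+\Phi(\bar u)+h+f\ge\lambda_1K^+\Phi(u_0)+h+f\ge\lambda_1K^+\Phi(u)+h.
\]
So $Tu\le\bar u$ by \eqref{wcp}, and
\[
J_h(u_0)\le J_h(Tu)\le J_h(u).
\]
Equality throughout forces $Tu=u$, that is, $u=u_0$. Thus $u_0$ is the unique minimizer of $J_h$ on $\mathcal B$.

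A minimizing sequence in $\mathcal B$ therefore converges weakly to $u_0$. By (C), convergence of the energies implies convergence of the norms, so the sequence converges strongly. Hence $\inf_{\partial\mathcal B}J_h>J_h(u_0)$. Also $J_h(t\ph)\to-\infty$ as $t\to+\infty$. The mountain pass theorem and Lemma~\ref{proper} now give a solution at a level above $J_h(u_0)$, a contradiction.
\end{proof}

\begin{lemma}\label{bdry}
If $h^*\in\cE$, there are $f\ge0$ of arbitrarily small norm with $h^*+f\notin\cR$.
\end{lemma}

\begin{proof}
Write $h^*=A(v)$ with $v\in V$, and put $v_\tau=v+\tau\ph$. By \eqref{exc}, $A(v_\tau)=h^*$ for all $\tau$. Suppose that $h^*+f\in\cR$ whenever $f\ge0$ and $\|f\|_{X^*}<2\rho$. Fix $\eps>0$ so that $g=\eps w(|v|+\ph)^{p-1}$ has norm less than $\rho$. Let $\underline u$ be given by Lemma~\ref{order}(ii) for the source $h^*+g$.

By dominated convergence in $L^{p'}(\Omega;w)$,
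\[
f_\sigma=\lambda_1K^+\big(\Phi(v_\sigma)-\Phi(\underline u)\big)^+\longrightarrow0\quad\text{in }X^*\text{ as }\sigma\to-\infty.
\]
Fix $\sigma$ with $\|f_\sigma\|_{X^*}<\rho$, and choose $u$ with $A(u)=h^*+g+f_\sigma$. Then $u\ge\underline u$, so
\[
Lu\ge h^*+f_\sigma+\lambda_1K^+\Phi(\underline u)\ge h^*+\lambda_1K^+\Phi(v_\sigma)=Lv_\sigma.
\]
Thus $u\ge v_\sigma$, and there is a largest $\tau\in\R$ with $u\ge v_\tau$. The function $\Phi$ is homogeneous and uniformly continuous on bounded sets. Hence, for small $\delta>0$,
\[
\lambda_1\big(\Phi(v_{\tau+\delta})-\Phi(v_\tau)\big)\le\eps(|v|+\ph)^{p-1}.
\]
It follows that $Lu\ge h^*+g+\lambda_1K^+\Phi(v_\tau)\ge Lv_{\tau+\delta}$. So $u\ge v_{\tau+\delta}$, contradicting the choice of $\tau$.
\end{proof}

\subsection{Proofs of Theorems \ref{main}, \ref{lines} and \ref{infinite}}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that every $h^*\in\cH\setminus\cE$ is interior to $\cR$. Take $\tau_1<\tau_0<\tau_2$ for $h^*$ from Proposition~\ref{deg} or Proposition~\ref{sing}. By continuity of $j$, the corresponding strict inequality holds for all $h$ near $h^*$. Fix such an $h$.

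\textbf{The case $p>2$.} The function $j(\cdot;h)$ has a local minimum in $(\tau_1,\tau_2)$. Lemma~\ref{red} gives a solution.

\textbf{The case $1<p<2$.} Let $u_i$ attain $j(\tau_i;h)$, $i=1,2$. Every path from $u_1$ to $u_2$ meets $\{\ell=\tau_0\}$. Hence the mountain pass level satisfies
\[
c\ge j(\tau_0;h)>\max\{J_h(u_1),J_h(u_2)\},
\]
and there is a Cerami sequence at level $c$. If $h\notin\cH$, it has a convergent subsequence by Lemma~\ref{proper}. If $h\in\cH$, then $c>j(\tau_1;h)\ge m(h)$, and Proposition~\ref{cerami} applies. In both cases the limit is a solution.

Since $\cE\subset\cR$ by definition, (i) follows. Lemma~\ref{bdry} and \eqref{Ezero} complete the proof of (ii).

For (iii), let $h$ be a limit of elements of $\cR$. If $h\in\cH$, then $h\in\cR$ by (i). Otherwise $h\in\cR$ by Lemma~\ref{proper}, which also gives compactness of the solution set. Finally, since $A$ is odd, Lemma~\ref{two} applied to $h$ or $-h$ gives two solutions at every interior point of $\cR$ outside $\cH$.
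\end{proof}

\begin{proof}[Proof of Theorem~\ref{lines}]
By oddness, it suffices to treat $\zeta\ge0$ for both $h^*$ and $-h^*$.

(i) The set $\{\zeta\ge0:h^*+\zeta g\in\cR\}$ is closed and contains $0$, by Theorem~\ref{main}. It is an interval by Lemmas~\ref{picone}(iii) and~\ref{order}(i). If it were unbounded, then $g=\lim_{\zeta\to\infty}(h^*+\zeta g)/\zeta$ would lie in the closed cone $\cR$, contrary to Lemma~\ref{picone}(iii). The last assertion follows from Theorem~\ref{main}(ii).

(ii) For rational $q>0$, the set $G_q=\{g\in X_+^*:h^*+qg\in\cR\}$ is closed in $X_+^*$. The union of the relative boundaries of these sets is therefore meagre. Let $g$ lie outside this union, let $0<\zeta<\zeta_+$, and choose a rational $q\in(\zeta,\zeta_+)$. Then $g$ is interior to $G_q$, so $h^*+qg+f\in\cR$ for all small $f\ge0$. By Lemma~\ref{order}(i), also $h^*+\zeta g+f\in\cR$. Now apply Lemma~\ref{two}.
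\end{proof}

\begin{remark}\label{morrey}
Let $\Omega=B_1^c$ and $p>N$, and let $K$ be admissible with majorant $w$. Morrey's inequality gives $|u(x)|\le C\|u\|\,|x|^{1-N/p}$. Hence $g=w(|x|)|x|^{(p-1)(1-N/p)}$ belongs to $X_+^*$, and the functional \eqref{fu} satisfies $f\le o(1)g$ as $u\to u_0$. The proof of Lemma~\ref{two} uses only these $f$. By Lemma~\ref{order}(i), the conclusion of Theorem~\ref{lines}(ii) therefore holds for this $g$ and every $h^*\in\cH$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{infinite}]
For $n\in\mathbb N$, consider the closed set
\[
F_n=\{h\in\cH:j(\cdot;h)\text{ is nondecreasing on }[n,\infty)\}.
\]
If $h\in\cH\setminus F_n$, Proposition~\ref{deg} shows that $j(\cdot;h)$ has a local minimum at some $\tau>n$. Lemma~\ref{red} then gives a local minimizer $u_n$ with $\ell(u_n)>n$. It remains to prove that $F_n$ has empty interior in $\cH$. Fix $h\in\cH$ and $\sigma>0$, and write $m=m(h)$ and $v=v_h$.

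\emph{Step 1: a concentrating perturbation.} Choose $x_0\in\Omega$ that is an $L^p$-Lebesgue point of $\nabla\ph$ and a Lebesgue point of $w\ph^p$, with $\xi=\nabla\ph(x_0)\ne0$. There is $\psi\in C_c^1(B(0,1))$ such that
\[
\|\nabla\psi\|_p=\sigma,\qquad\xi\cdot\int_{\R^N}\Phi(\nabla\psi)<0.
\]
Indeed, since $p\ne2$, there is $a\in C_c^1(\R)$ with $\int_\R\Phi(a')<0$. In coordinates where $\xi$ points along the first axis, take $a(x_1)\chi(x'/R)$, with a nonzero cutoff $\chi\ge0$ and $R$ large. Then dilate and normalize.

The function $\beta(t)=\int_{B(0,1)}P(t\xi,\nabla\psi)$ satisfies $\beta(0)=\sigma^p/p$ and $\beta'(0)=\xi\cdot\int_{\R^N}\Phi(\nabla\psi)<0$. Fix $t,\kappa>0$ with $\beta(t)=\sigma^p/p-2\kappa$. Fix also $\tau_1\ge n$ with $j(\tau_1;h)>m-\kappa$. For small $r>0$, put
\[
\psi_r(x)=r^{1-N/p}\psi\Big(\frac{x-x_0}r\Big),\qquad f_r=-\Delta_p\psi_r,\qquad h_r=h+f_r-\du{f_r}\ph\,\ell\in\cH.
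\]
Then $\|\psi_r\|=\sigma$ and $\|f_r\|_{X^*}=\sigma^{p-1}$. As $r\to0$, both $\psi_r$ and $f_r$ tend weakly to zero. In particular, $\|h_r-h\|_{X^*}\le\sigma^{p-1}+o(1)$. Note that $\du{h_r-h}u=\du{f_r}{u^\perp}$.

\emph{Step 2: a lower bound at $\tau_1$.} Let $u_r$ attain $j(\tau_1;h_r)$. Any sequence $r\to0$ has a subsequence along which $u_r\rightharpoonup u$, with $\ell(u)=\tau_1$. Young's inequality gives
\[
\frac1p\int_{B(x_0,r)}|\nabla u_r|^p-\du{f_r}{u_r}\ge-\frac{\sigma^p}{p'}.
\]
The restrictions of $\nabla u_r$ to $\Omega\setminus B(x_0,r)$, extended by zero, still converge weakly to $\nabla u$. Applying lower semicontinuity to the remaining terms of the energy, we obtain
\begin{equation}\label{low}
\liminf_{r\to0}j(\tau_1;h_r)\ge j(\tau_1;h)-\frac{\sigma^p}{p'}>m-\frac{\sigma^p}{p'}-\kappa.
\end{equation}

\emph{Step 3: an upper bound farther out.} Put $U_r=tr^{-N/p}\ph+v$. Then $J_h(U_r)=m$, and $A(U_r)=A(v)$ by \eqref{exc}. Changing variables, we get
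\[
\int P(\nabla U_r,\nabla\psi_r)=\int_{B(0,1)}P\big(t\nabla\ph(x_0+ry)+r^{N/p}\nabla v(x_0+ry),\nabla\psi(y)\big)\,dy\to\beta(t),
\]
since the first argument tends to $t\xi$ in $L^p(B(0,1))$. The integrals $\int_{B(x_0,r)}w|U_r|^p$ are bounded, and $\psi_r\to0$ in $L^p(\Omega;w)$. Hence $\int KP(U_r,\psi_r)\to0$ by \eqref{PQ} and H\"older's inequality. Finally, $\du{A(v)-h}{\psi_r}\to0$ and $\du{f_r}{(U_r+\psi_r)^\perp}\to\sigma^p$. By \eqref{expand},
\[
J_{h_r}(U_r+\psi_r)\longrightarrow m+\beta(t)-\sigma^p=m-\frac{\sigma^p}{p'}-2\kappa.
\]
Since $\ell(U_r+\psi_r)\to+\infty$, comparison with \eqref{low} shows that $h_r\notin F_n$ for small $r$. As $\sigma$ is arbitrary, $h$ is not interior to $F_n$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{local}}\label{AppA}

We combine the truncation estimate of \cite{BBGGPV} with a blow-up. Here $B_\rho=B(0,\rho)$. Let $x_0$ be a Lebesgue point of $f$ and a density point of $\{\nabla u=0\}$. Put
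\[
u_r(y)=r^{-p'}u(x_0+ry),\qquad f_r(y)=f(x_0+ry),\qquad\mu(r)=\int_{B_1}|\nabla u_r|^{p-1}.
\]
Then $-\Delta_pu_r=f_r$ and $\mu(r/2)=2^{N+1}\int_{B_{1/2}}|\nabla u_r|^{p-1}$.

Let $M=\mu(r)+\int_{B_1}|f_r|$. If $M>0$, set $U=M^{-1/(p-1)}(u_r-c)$, where $c$ is a median of $u_r$ on $B_{1/2}$. Then $\int_{B_1}(|\nabla U|^{p-1}+|\Delta_pU|)=1$. Let $U_k=\max\{-k,\min\{U,k\}\}$, and fix $\eta\in C_c^1(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Testing with $\eta U_k$, which is justified by mollification, gives
\[
\int_{B_{1/2}}|\nabla U_k|^p\le Ck.
\]
By the Sobolev--Poincar\'e inequality, there is $s=s(N,p)>1$ with $\|U_k\|^p_{L^{ps}(B_{1/2})}\le Ck$. Hence
\[
\big|\{|\nabla U|>t\}\cap B_{1/2}\big|\le Ck^{-(p-1)s}+Ckt^{-p}\qquad(k,t>0).
\]
Take $k=t^\theta$ with $1/s<\theta<1$. Both terms then decay at a power rate greater than $p-1$. So $\int_{B_{1/2}}|\nabla U|^q\le C$ for some $q>p-1$, with $q$ and $C$ independent of $r$. H\"older's inequality gives
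\[
\mu(r/2)\le C\,\big|\{\nabla u_r\ne0\}\cap B_{1/2}\big|^{1-(p-1)/q}\Big(\mu(r)+\int_{B_1}|f_r|\Big).
\]
This is also true if $M=0$. As $r\to0$, the measure on the right tends to zero and $\int_{B_1}|f_r|$ stays bounded. Therefore $\mu(r)\to0$ along a dyadic sequence. Along this sequence,
\[
f(x_0)\int_{B_1}\eta=\lim\int_{B_1}f_r\eta=\lim\int_{B_1}\Phi(\nabla u_r)\cdot\nabla\eta=0.
\]
Thus $f(x_0)=0$.\qed

\section{Proof of Lemma~\ref{proper}}\label{AppB}

By Lemma~\ref{comp}(i), it suffices to show that $\|u_n\|\to\infty$ forces $\du h\ph=0$. Put
\[
h_n=A(u_n),\qquad\tau_n=\|u_n\|/\|\ph\|,\qquad z_n=u_n/\tau_n,\qquad\eps_n=\tau_n^{1-p}.
\]
Then $A(z_n)=\eps_nh_n$ and $pE(z_n)=\eps_n\du{h_n}{z_n}=O(\eps_n)$. By Lemma~\ref{comp}(ii), after passing to a subsequence and possibly changing all signs, $z_n\to\ph$ in $X$ and a.e. Since $E\ge0$, we get $\du h\ph\ge0$. We prove the reverse inequality. From now on we write $z,\eps$ for $z_n,\eps_n$, and all asymptotics refer to $n\to\infty$.

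For $1/3\le s\le5/6$, put
\[
S_s=\{z<s\ph\},\qquad y_s=(s\ph-z)^+.
\]
The indicator of $S_{5/6}$ tends to zero a.e. Hence any bounded sequence in $X$ whose terms vanish outside these sets tends to zero weakly, and so in $L^p(\Omega;w)$. Thus, uniformly in $s$,
\[
\int wy_s^p\le o(1)\|y_s\|^p,\qquad|\ell(y_s)|\le o(1)\|y_s\|.
\]
By Lemma~\ref{comp}(iii), for large $n$,
\begin{equation}\label{B1}
\|y_s\|^p\le C\|Dy_s\|_p^p=C\int_{S_s}|Dz|^p.
\end{equation}
If $1/3\le s<t\le5/6$, then $\ph+|z|\le3y_t/(t-s)$ on $S_s$. By \eqref{gs},
\begin{equation}\label{B2}
\int_{S_s}\big(|\nabla\ph|^p+|zb|^p\big)\le\frac{C\|y_t\|^p}{(t-s)^p},\qquad\int_{S_s}w(\ph+|z|)^p\le\frac{o(1)\|y_t\|^p}{(t-s)^p}.
\end{equation}

\emph{Step 1: $\|y_{2/3}\|^p=O(\eps)$.} Apply \eqref{delta} with $a=zb$ and $d=Dz$. Together with \eqref{gs}, \eqref{B1} and \eqref{B2}, it gives
\[
\|y_s\|^p\le C\delta(t-s)^{-p}\|y_t\|^p+C\delta^{-1}E(z).
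\]
Take $s=s_k$ and $t=s_{k+1}$, where $s_k=\frac56-\frac162^{-k}$, and take $\delta=c2^{-kp}$ with $c$ small. Then
\[
\|y_{s_k}\|^p\le2^{-p-1}\|y_{s_{k+1}}\|^p+C2^{kp}E(z),\qquad k\ge0.
\]
The norms $\|y_{s_k}\|$ are bounded in $k$, so iteration yields $\|y_{2/3}\|^p\le CE(z)=O(\eps)$.

\emph{Step 2: $\|y_{1/2}\|^p=o(\eps)$.} Write $y=y_{1/2}$. By \eqref{B1}, $\|y\|\le C\|Dy_{2/3}\|_p\to0$. Test the identity $A(\ph/2)-A(z)=-\eps h_n$ with $y$. By \eqref{B2} and Step 1,
\[
\int_{S_{1/2}}Q\big(\tfrac12\nabla\ph,-\nabla y\big)\le C\int_{S_{1/2}}w(\ph+|z|)^p+C\eps\|y\|=o(\eps).
\]
Also $\int_{S_{1/2}}|\nabla\ph|^p\le C\eps$. Thus \eqref{delta} gives $\|y\|^p\le C\delta\eps+\delta^{-1}o(\eps)$ for every $\delta\in(0,1]$, which proves the claim.

\emph{Step 3: a Picone test function.} Let $S=S_{1/3}$. On $S$ we have $\nabla z=\frac12\nabla\ph-\nabla y_{1/2}$. Hence \eqref{B2} and Step 2 give
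\begin{equation}\label{B3}
\int_S\big(|\nabla\ph|^p+|\nabla z|^p+w(\ph+|z|)^p\big)=o(\eps).
\end{equation}
Put $\psi_n=\ph^p/\max\{z,\ph/3\}^{p-1}$. This is a fixed Lipschitz function of $(\ph,z)$ that vanishes at the origin. So $(\psi_n)$ is bounded in $X$. It converges to $\ph$ a.e., and hence weakly.

On $S$ we have $\psi_n=3^{p-1}\ph$. Outside $S$ we have $\Phi(z)\psi_n=\ph^p$ and, by Young's inequality, $\Phi(\nabla z)\cdot\nabla\psi_n\le|\nabla\ph|^p$. Using \eqref{B3} and $E(\ph)=0$, we obtain
\[
\eps\du{h_n}{\psi_n}=\du{A(z)}{\psi_n}\le\int_{\Omega\setminus S}\big(|\nabla\ph|^p-\lambda_1K\ph^p\big)+o(\eps)=o(\eps).
\]
Dividing by $\eps$ and passing to the limit gives $\du h\ph\le0$.\qed

\begin{thebibliography}{99}
\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998), 819--830.
\bibitem{AFT} B. Alziary, J. Fleckinger and P. Tak\'a\v c, \emph{Variational methods for a resonant problem with the $p$-Laplacian in $\R^N$}, Electron. J. Differential Equations 2004, No. 76, 1--32.
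\bibitem{Am} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.
\bibitem{ADS} T. V. Anoop, P. Dr\'abek and S. Sasi, \emph{Weighted quasilinear eigenvalue problems in exterior domains}, Calc. Var. Partial Differential Equations 53 (2015), 961--975.
\bibitem{BBGGPV} P. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre and J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995), 241--273.
\bibitem{Bo} V. Bobkov, \emph{On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms}, arXiv:2609.25768.
\bibitem{BK} V. Bobkov and S. Kolonitskii, \emph{Improved Friedrichs inequality for a subhomogeneous embedding}, arXiv:2210.14111.
\bibitem{DDM} M. del Pino, P. Dr\'abek and R. Man\'asevich, \emph{The Fredholm alternative at the first eigenvalue for the one-dimensional $p$-Laplacian}, J. Differential Equations 151 (1999), 386--419.
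\bibitem{Dr} P. Dr\'abek, \emph{Geometry of the energy functional and the Fredholm alternative for the $p$-Laplacian in higher dimensions}, Electron. J. Differ. Equ. Conf. 8 (2002), 103--120.
\bibitem{DGTU} P. Dr\'abek, P. Girg, P. Tak\'a\v c and M. Ulm, \emph{The Fredholm alternative for the $p$-Laplacian: bifurcation from infinity, existence and multiplicity}, Indiana Univ. Math. J. 53 (2004), 433--482.
\bibitem{DHS} P. Dr\'abek, K. Ho and A. Sarkar, \emph{The Fredholm alternative for the $p$-Laplacian in exterior domains}, arXiv:1703.10388.
\bibitem{DH} P. Dr\'abek and G. Holubov\'a, \emph{Fredholm alternative for the $p$-Laplacian in higher dimensions}, J. Math. Anal. Appl. 263 (2001), 182--194.
\bibitem{Ek} I. Ekeland, \emph{Convexity Methods in Hamiltonian Mechanics}, Springer, Berlin, 1990.
\bibitem{FT} J. Fleckinger-Pell\'e and P. Tak\'a\v c, \emph{An improved Poincar\'e inequality and the $p$-Laplacian at resonance for $p>2$}, Adv. Differential Equations 7 (2002), 951--971.
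\bibitem{Lou} H. Lou, \emph{On singular sets of local solutions to $p$-Laplace equations}, Chin. Ann. Math. Ser. B 29 (2008), 521--530.
\bibitem{PTT} Y. Pinchover, A. Tertikas and K. Tintarev, \emph{A Liouville-type theorem for the $p$-Laplacian with potential term}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008), 357--368.
\bibitem{T1} P. Tak\'a\v c, \emph{On the Fredholm alternative for the $p$-Laplacian at the first eigenvalue}, Indiana Univ. Math. J. 51 (2002), 187--237.
\bibitem{T2} P. Tak\'a\v c, \emph{On the number and structure of solutions for a Fredholm alternative with the $p$-Laplacian}, J. Differential Equations 185 (2002), 306--347.
\bibitem{YZ} N. Yessirkegenov and A. Zhangirbayev, \emph{Explicit sharp gradient stability of the $L^p$-Poincar\'e inequality and fundamental gaps for the Dirichlet $p$-Laplacian operator}, arXiv:2610.27281.
\end{thebibliography}
\end{document}
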